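\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\lsp{\widetilde\chi_1^0}
\def\slep{\widetilde l_L^{\prime}}
\def\snu{\widetilde\nu}
\def\eps{\varepsilon}

\title{\textbf{Extending the slepton discovery reach in trilinear RPV SUSY with a five-lepton tag at the HL-LHC and HE-LHC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we revisit the discovery prospects of mass degenerate left-handed sleptons and sneutrinos that cascade to a bino, which decays through the R-parity violating couplings $\lambda_{121}$ and/or $\lambda_{122}$. The best existing $5\sigma$ projections, due to Choudhury, Mondal, Mondal and Sarkar, are 1.54 TeV at the high luminosity LHC and 2.46 TeV at the high energy LHC. We start from their event yields and run no new simulation. An exact Poisson test raises the reach to $\sim1.84$ TeV and $\sim2.94$ TeV. We then construct a five-lepton tag that prompt leptons from their background processes cannot pass when the $Z$ and Higgs bosons are on shell. In a constant-efficiency detector model we show analytically that it keeps at least a quarter of the selected signal. Counting tagged events twice gives $\sim1.88$ TeV and $\sim3.01$ TeV, provided that other sources of tagged events stay below 1\% and 2\% of the total background. If both backgrounds may be up to ten times larger, the reach is still $\sim1.74$ TeV and $\sim2.73$ TeV. The 95\% C.L. exclusion reach is $\sim1.92$ TeV and $\sim3.14$ TeV, and no analysis of these production modes can improve on it by more than a factor of 1.5 in cross-section.
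\end{abstract}

\section{Introduction}
\label{sec:intro}

Searches for supersymmetry (SUSY)~\cite{Martin} at the LHC have so far found no departure from the Standard Model (SM). The limits on colored sparticles extend beyond 2 TeV, while sleptons are far less constrained because their production rates are small. The limits also depend on whether R-parity is conserved. In R-parity violating (RPV) models~\cite{Barbier} the superpotential may contain the lepton number violating term
\begin{equation}
W=\frac12\lambda_{ijk}\,\hat L_i\cdot\hat L_j\,\hat e^c_k ,
\label{eq:W}
\end{equation}
with $\hat L$ and $\hat e^c$ the doublet and singlet lepton superfields. A neutralino lightest SUSY particle (LSP) then decays into two charged leptons and a neutrino, and sparticle pairs give at least four leptons. With this signature ATLAS has excluded sleptons up to 1.2 TeV for non-zero $\lambda_{12k}$, $k=1,2$~\cite{ATLAS}.

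Choudhury, Mondal, Mondal and Sarkar~\cite{CMMS} studied the same model at the high luminosity LHC (HL-LHC, 14 TeV) and the high energy LHC (HE-LHC, 27 TeV), each with $\mathcal L=3000~{\rm fb}^{-1}$, building on their wino analysis~\cite{wino}. Using a boosted decision tree (BDT), they found a discovery (exclusion) reach of 1.54 (1.87) TeV at the HL-LHC and 2.46 (3.06) TeV at the HE-LHC. We know of no stronger projection for this model.

Two features of that analysis leave room for improvement. First, it measures significance by $S/\sqrt{S+B}$, where $S$ and $B$ are the signal and background yields. This asks for at least 25 signal events however small the background is. Second, it gives every selected event the same weight, although the slepton decays often supply a fifth lepton, which is rare in the SM.

We address both points. The statistical tools are standard: exact Poisson criteria for projections are discussed in Ref.~\cite{BMW}, and the weighting of channels and the $CL_s$ method in Refs.~\cite{Junk,Read}. Five-lepton regions have been used by ATLAS~\cite{ATLAS} and in studies of vectorlike leptons~\cite{KM,KR}. Ref.~\cite{ABC} lists five- and six-lepton RPV signatures and remarks that objects from the cascade can be used to sharpen a search. Our contributions are the tag, the analytic bound on its signal efficiency, and the resulting reach.

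Sec.~\ref{sec:model} describes the model and the production and decay distributions that we need. In Sec.~\ref{sec:collider} we state our assumptions, analyze the tag, and obtain the reach at both colliders. There we also consider larger backgrounds and derive an upper limit on the reach of any analysis. Sec.~\ref{sec:conclusion} contains our conclusions.

\section{Model Definition}
\label{sec:model}

We adopt the simplified model of Refs.~\cite{ATLAS,CMMS}. The three generations of left-handed charged sleptons $\slep$ ($l'=e,\mu,\tau$) and sneutrinos $\snu$ have a common mass $m$. The LSP $\lsp$ is a bino of mass $m_\chi$, and all other sparticles are decoupled. The decays $\slep\to l'\lsp$, $\snu\to\nu\lsp$ and $\lsp\to l^+l^-\nu$ ($l=e,\mu$) are prompt. Below, ``lepton'' means an electron or a muon. Each event has four leptons from the two LSPs and up to two \emph{extra} leptons from the charged slepton decays.

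The number of extra leptons depends on the fractions $w_1$ and $w_2$ of $\slep\snu$ and $\slep\slep$ events. For $m\gg m_Z$ all channels have the same leading order kinematic factor. In units of $g^2$, the neutral current amplitude for each quark chirality is proportional to $T_3^qT_3^{\tilde f}+Y_qY_{\tilde f}\tan^2\theta_W$, and the charged current amplitude to $1/2$. With $\tan^2\theta_W=0.3$ this gives
\begin{equation}
\sigma_{\snu\snu}:\sigma_{\slep\snu}:\sigma_{\slep\slep}
=(0.060625+0.0175\,r):0.25\,R:(0.085625-0.0325\,r).
\label{eq:w}
\end{equation}
Here $r=L_{d\bar d}/(L_{u\bar u}+L_{d\bar d})$ and $R=(L_{u\bar d}+L_{d\bar u})/(L_{u\bar u}+L_{d\bar d})$, and the $L$'s are parton luminosities integrated against the common kinematic factor.

We allow any values in the ranges $0\le r\le1/2$ and $1\le R\le1.5$. These reflect the facts that $u>d$ in the proton and that $\bar d$ moderately exceeds $\bar u$~\cite{SeaQuest}; note that $R-1$ is proportional to an integral of $(u-d)(\bar d-\bar u)$. A linear combination of $w_1$ and $w_2$ is a ratio of linear functions of $(r,R)$. Its extreme values therefore occur at the four corners of this range, where
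\begin{equation}
(w_1,w_2)=(0.6309,0.2161),\ (0.6431,0.1785),\ (0.7194,0.1643),\ (0.7299,0.1350).
\label{eq:corners}
\end{equation}

We also need the LSP decay distribution, a special case of the results of Refs.~\cite{BG,DRS}. Let $x$, $y$ and $z=2-x-y$ be the values of $2E/m_\chi$ in the LSP rest frame for the doublet lepton, the neutrino and the singlet lepton. Define $\Delta=m^2/m_\chi^2-1$. Sneutrino and slepton exchange give
\begin{equation}
\mathcal M\propto\frac{(\chi\nu)(l\,e^c)}{y+\Delta}+\frac{(\chi\, l)(\nu e^c)}{x+\Delta}.
\end{equation}
The two spinor products have spin-summed squares proportional to $y(1-y)$ and $x(1-x)$. By the Fierz identity their sum is $-(\chi e^c)(\nu l)$, whose square is proportional to $z(1-z)$. Since $z(1-z)-x(1-x)-y(1-y)=-2(1-x)(1-y)$, the Dalitz density on $x,y\le1\le x+y$ is proportional to
\begin{equation}
F(x,y)=\frac{x(1-x)}{(x+\Delta)^2}+\frac{y(1-y)}{(y+\Delta)^2}-\frac{2(1-x)(1-y)}{(x+\Delta)(y+\Delta)} .
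\label{eq:F}
\end{equation}
The charge conjugate decay has the same rate and density. Neither depends on the LSP polarization once the orientation of the decay is integrated over.

\section{Collider analysis}
\label{sec:collider}

Our signal regions are the BDT selections of Ref.~\cite{CMMS}, with probability score above 0.96, for the heaviest benchmark point at each collider. Table~\ref{tab:input} lists the published numbers. We write $\eps_4$ for the efficiency of the $N_l\ge4$ preselection and $\xi$ for the fraction of preselected signal events that the BDT rejects.

\begin{table}[!htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & HL-LHC (\texttt{BP3}) & HE-LHC (\texttt{BP5})\\
\hline\hline
Slepton mass $m_0$, LSP mass [GeV] & 1800, 1750 & 2750, 2500\\
$\sigma_{NLO+NLL}$ [fb] & 0.0029 & 0.0048\\
Produced events $\sigma\mathcal L$ & 8.7 & 14.4\\
Signal after preselection & 5.86 & 10.24\\
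Signal after BDT, $S_0$ & 5.85 & 9.90\\
Background after BDT, $B$ & 0.10 & 0.18\\
\hline
$\eps_4$ & 0.674 & 0.711\\
$\xi$ (rounded up) & 0.002 & 0.034\\
\hline
\end{tabular}
\caption{Inputs from Tables 1--4 of Ref.~\cite{CMMS}, and the efficiencies that follow from them.}
\label{tab:input}
\end{table}

Beyond these inputs we make three assumptions. The plain counting results use only the first.
\begin{itemize}
\item \textbf{A1 (mass dependence).} Near each benchmark point we vary $m$ at fixed $m_\chi/m$. The selection, and hence $B$, is unchanged. We hold the signal efficiencies fixed and take
\begin{equation}
S(m)=S_0\left(\frac{m_0}{m}\right)^2\exp\left[-\kappa\,\frac{m-m_0}{\sqrt s}\right],
\label{eq:S}
\end{equation}
with $\kappa=63$ for $m>m_0$ and $\kappa=59$ for $m<m_0$.

\item \textbf{A2 (lepton reconstruction).} Each lepton from an LSP, selectron or smuon decay is reconstructed independently with a constant probability $\eps$. A $\tau$ gives a reconstructed lepton with some probability $u$, where $0\le u\le0.36\,\eps$. The parameters must reproduce $\eps_4$. We neglect momentum smearing, and the signal loss from the 100 or 150 GeV cut on the leading lepton.

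\item \textbf{A3 (tagged background).} The part $B_5$ of the background that passes the tag of Sec.~\ref{sec:tag} is at most $0.001$ events at the HL-LHC and $0.0036$ events at the HE-LHC. These are 1\% and 2\% of $B$.
\end{itemize}

Assumption A1 can be checked against Ref.~\cite{CMMS}. Consecutive benchmark cross-sections there give $\kappa=41.7$ and $59.1$ at 14 TeV, and $\kappa=62.9$ and $62.8$ at 27 TeV. We thus extrapolate upwards with a slope steeper than all four. Further, Eq.~(\ref{eq:S}) gives 3.96 events at 1.87 TeV (HL-LHC) and 3.88 events at 3.06 TeV (HE-LHC). These masses are the tips of the simulated contours $S/\sqrt{S+B}=2$, on which $S\ge4$. The formula therefore lies slightly below the simulation at the masses that matter here.

\subsection{Five-lepton tag: background vs.\ signal}
\label{sec:tag}

We call two oppositely charged leptons of any flavor a \emph{light pair} if their invariant mass is below $M=130$ GeV. A selected event is \emph{tagged} if it contains a set of five leptons from which two disjoint light pairs cannot be formed.

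\paragraph{Background.}
The processes simulated in Ref.~\cite{CMMS} are $ZZ$, $WWZ$, $t\bar tZ$, $h$, $hjj$, $WZZ$, $ZZZ$, $Wh$ and $Zh$, with additional jets. Their prompt leptons never pass the tag when the produced $Z$ and $h$ bosons are on shell. The first five processes give at most four prompt leptons. For the others, note that two oppositely charged descendants of one $Z$ or $h$ form a light pair, also when they come from intermediate $\tau$ decays.
\begin{itemize}
\item Any five leptons from $WZZ$ or $ZZZ$ include both leptons of two different $Z$ bosons.
\item Any five leptons from $Wh$ include four from the Higgs boson, which form two light pairs.
\item Any five leptons from $Zh$ include either four from the Higgs boson, or three from it and both leptons of the $Z$. Each case gives two disjoint light pairs.
\end{itemize}

Tagged SM events must therefore involve an off-shell $Z/\gamma^*$, a rarer process such as $WWWZ$ or $t\bar tWZ$, or a non-prompt or badly measured lepton. Assumption A3 is an allowance for these sources, which we have not calculated. As a guide to its size, the four processes that can give five prompt leptons contribute 0.157 of the 3.498 background events in the tightest cut-based HL-LHC region (Table 3 of Ref.~\cite{wino}). This share of 4.5\% is counted before requiring a fifth lepton and before the light-pair condition.

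\paragraph{Signal.}
We now show that, under A1 and A2, the tagged fraction $f$ of the selected signal satisfies
\begin{equation}
f\ge\frac14
\label{eq:quarter}
\end{equation}
for $m\ge1.7$ TeV at the HL-LHC and $m\ge2.6$ TeV at the HE-LHC.

Suppose that all four LSP leptons and at least one extra lepton are reconstructed, and let $f_0$ be the fraction of preselected events of this kind. Take the set made of the four LSP leptons and one extra lepton. Of any two disjoint pairs in this set, at least one consists of LSP leptons only. The event is therefore tagged unless the LSP leptons contain a light pair. Let $\delta$ be an upper bound on the probability that they do. Even if all events rejected by the BDT would have been tagged,
\begin{equation}
f\ge\frac{f_0(1-\delta)-\xi}{1-\xi}.
\label{eq:f}
\end{equation}

We first bound $f_0$. The probabilities of reconstructing at least one extra lepton, and of reconstructing two, are
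\begin{equation}
P=w_1\,\frac{2\eps+u}{3}+w_2\,\frac{2(2\eps-\eps^2)+2u-u^2}{3},
\qquad
P_2=w_2\,\frac{2\eps^2+u^2}{3}.
\end{equation}
In terms of these,
\begin{equation}
\eps_4=\eps^4+4P\eps^3(1-\eps)+6P_2\,\eps^2(1-\eps)^2,\qquad f_0=\frac{P\eps^4}{\eps_4}.
\label{eq:e4}
\end{equation}
Being the probability of finding at least four leptons, $\eps_4$ increases with $\eps$ and $u$. Set $\eps_*=0.80$ at the HL-LHC and $\eps_*=0.82$ at the HE-LHC. At $\eps=\eps_*$ and $u=0.36\,\eps_*$, the largest values of $P$ and $P_2$ allowed by Eq.~(\ref{eq:corners}) give an $\eps_4$ below the published one (Table~\ref{tab:tag}). Hence $\eps>\eps_*$.

It follows that $P\ge P_{\min}$, the smallest corner value at $\eps=\eps_*$ and $u=0$. Also $6P_2/\eps^2\le2w_2(2+0.36^2)<0.921$. Eq.~(\ref{eq:e4}) then gives
\begin{equation}
f_0\ge\frac{P_{\min}}{1+4P_{\min}(1-\eps_*)/\eps_*+0.921\,(1-\eps_*)^2}.
\label{eq:f0}
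\end{equation}

Next we bound the light-pair probability. Put $\rho=M^2/m_\chi^2$ and $\Lambda=\ln(1+1/\Delta)$, and define
\begin{align}
I&=\int_0^1\frac{x^2(1-x)}{(x+\Delta)^2}\,dx=\frac12+3\Delta-(2\Delta+3\Delta^2)\Lambda,\nonumber\\
K&=\int_0^1\frac{x(1-x)}{(x+\Delta)^2}\,dx=(1+2\Delta)\Lambda-2,\\
H&=\int_0^1\frac{x^2}{(x+\Delta)^2}\,dx=1-2\Delta\Lambda+\frac{\Delta}{1+\Delta}.\nonumber
\end{align}
The integral of $F$ is $2I-2J$, where $-2J$ is the integral of its last term. Since $(x+\Delta)(y+\Delta)\ge xy(1+\Delta)^2$,
\begin{equation}
J\le\bar J\equiv\frac{1}{(1+\Delta)^2}\int_0^1\frac{1-x}{x}\,\bigl[-\ln(1-x)-x\bigr]\,dx=\frac{\pi^2/6-3/2}{(1+\Delta)^2}.
\end{equation}
The LSP leptons form four oppositely charged pairs. Two of these lie within one LSP decay, and two take a lepton from each LSP.

A pair of the first kind has squared mass $m_\chi^2(1-y)$, so it is light when $y>1-\rho$. Over this strip the first term of $F$ integrates to at most $K\rho$, the second to at most $\rho^2/2$, and the third is negative. Thus
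\begin{equation}
p_{\rm same}\le\frac{K\rho+\rho^2/2}{2(I-\bar J)}.
\end{equation}

For a pair of the second kind we fix the two slepton momenta. Sleptons are scalars, so the two cascades are independent and each is isotropic in the rest frame of its parent. This remains true with all spin correlations included. Let $E_1$ and $E_2$ be the lepton energies in these two frames, and let $E_1'$ be the energy of the first lepton in the second frame. At fixed $E_1'$ and $E_2$ the squared pair mass is uniform on $[0,4E_1'E_2]$. If $\zeta$ is the relative rapidity of the sleptons, the angular average of $1/E_1'$ is $\zeta/(E_1\sinh\zeta)\le1/E_1$. Hence, for any slepton momenta,
\begin{equation}
p_{\rm cross}\le\frac{M^2}{4}\Bigl\langle\frac1{E_1}\Bigr\rangle\Bigl\langle\frac1{E_2}\Bigr\rangle\le(1+\Delta)\,\eta^2\rho,
\qquad \eta\equiv\frac12\Bigl\langle\frac1x+\frac1z\Bigr\rangle .
\end{equation}
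The second inequality uses two facts. The boost from the LSP frame to the slepton frame multiplies a lepton energy by at least $m_\chi/m$. Also, a lepton of given charge is equally likely to be the doublet or the singlet lepton.

To bound $\eta$ we integrate $F/x$ and $F/z$ term by term. The first term of $F/x$ gives $K$. Each of the other three positive terms gives
\begin{equation}
\int_0^1\frac{y(1-y)\,[-\ln(1-y)]}{(y+\Delta)^2}\,dy\le\int_0^1\frac{y^2\sqrt{1-y}}{(y+\Delta)^2}\,dy\le\sqrt{IH},
\end{equation}
by $-\ln(1-y)\le y/\sqrt{1-y}$ and the Cauchy--Schwarz inequality. Each of the two negative terms is at most $-2J$, because $x,z\le1$. Therefore
\begin{equation}
\eta\le\frac{K+3\sqrt{IH}-4J}{4(I-J)}\le\bar\eta\equiv\frac{K+3\sqrt{IH}-4\bar J}{4(I-\bar J)} .
\end{equation}
The last step holds because $K+3\sqrt{IH}>4I>4\bar J$ at both benchmark points, so the ratio increases with $J$. Adding the four pairs, we may take
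\begin{equation}
\delta=\left[\frac{K+\rho/2}{I-\bar J}+2(1+\Delta)\,\bar\eta^{\,2}\right]\rho .
\label{eq:delta}
\end{equation}
Table~\ref{tab:tag} evaluates Eqs.~(\ref{eq:f0}), (\ref{eq:delta}) and (\ref{eq:f}). Its last row establishes Eq.~(\ref{eq:quarter}).

\begin{table}[!htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & HL-LHC, $m\ge1.7$ TeV & HE-LHC, $m\ge2.6$ TeV\\
\hline\hline
$\eps_*$ & 0.80 & 0.82\\
Upper bounds on $P$, $P_2$ at $\eps_*$ & 0.585, 0.099 & 0.598, 0.104\\
Upper bound on $\eps_4$ at $\eps_*$ & 0.665 & 0.704\\
$P_{\min}$ & 0.457 & 0.466\\
Lower bound on $f_0$ & 0.305 & 0.323\\
\hline
$\Delta$ & 0.05796 & 0.21\\
$I$, $\bar J$ & 0.3079, 0.1295 & 0.1628, 0.0990\\
$K$, $H$ & 1.2410, 0.7181 & 0.4868, 0.4380\\
$\bar\eta$ & 2.99 & 3.50\\
Upper bounds on $\rho$, $\delta/\rho$ & 0.00619, 26 & 0.003025, 38\\
Upper bound on $\delta$ & 0.161 & 0.115\\
\hline
Lower bound on $f$ & 0.254 & 0.260\\
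\hline
\end{tabular}
\caption{Evaluation of the lower bound on the tagged signal fraction.}
\label{tab:tag}
\end{table}

\subsection{Prospect at the HL-LHC: plain vs.\ weighted counting}
\label{sec:14}

A $5\sigma$ discovery criterion is a set of outcomes whose probability $\alpha$ in the SM is below $\alpha_0=2.867\times10^{-7}$. We say that a mass is within reach if, with the signal present, the criterion is met with probability $\mathcal P\ge1/2$. This is the usual median reach. We write
\begin{equation}
Q_k(\mu)=\sum_{i\ge k}e^{-\mu}\frac{\mu^i}{i!},\qquad Q_k=1\ \text{ for } k\le0 .
\end{equation}

Let $n$ be the number of selected events and $n_5$ the number of tagged events among them. \emph{Plain counting} claims a discovery when $n\ge c$, so that $\alpha=Q_c(B)$ and $\mathcal P=Q_c(S+B)$. \emph{Weighted counting} claims a discovery when
\begin{equation}
n+n_5\ge c ,
\end{equation}
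which counts each tagged event twice. The method and the threshold $c$ are fixed before the data are seen. Tagged and untagged counts are independent Poisson variables, so weighted counting has
\begin{align}
\alpha&\le\sum_{j\ge0}\frac{B_5^{\,j}}{j!}\,Q_{c-2j}(B),\label{eq:size}\\
\mathcal P&\ge\sum_{j\ge0}e^{-S/4}\,\frac{(S/4)^j}{j!}\,Q_{c-2j}\!\left(\frac{3S}{4}+B\right).\label{eq:power}
\end{align}
In Eq.~(\ref{eq:power}) we have set $f=1/4$ and treated all background events as untagged. This gives a lower bound, since tagging more events can only raise $n+n_5$. The bound increases with $S$.

At the HL-LHC we take $c=5$. Plain counting has $\alpha=Q_5(0.10)=7.7\times10^{-8}$, and $S=4.58$ gives $\mathcal P=0.502$. Eq.~(\ref{eq:S}) gives $S=4.68$ at 1.84 TeV, so this mass is within reach.\footnote{The median significance varies in steps, and Ref.~\cite{BMW} recommends the smooth ``exact Asimov'' $p$-value $\gamma(S+B,B)/\Gamma(S+B)$, with $\gamma$ the lower incomplete gamma function. At our plain counting thresholds it equals $2.7\times10^{-7}$ (HL-LHC) and $1.3\times10^{-7}$ (HE-LHC), so this criterion is met too.}

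Weighted counting can keep the same threshold. With $B_5=0.001$, the terms $j=0,1,2$ and $j\ge3$ of Eq.~(\ref{eq:size}) give
\begin{equation}
\alpha\le(0.767+1.547+0.476+0.002)\times10^{-7}<2.80\times10^{-7}<\alpha_0 .
\end{equation}
For $S=3.74$ the same terms of Eq.~(\ref{eq:power}) give
\begin{equation}
\mathcal P\ge0.0663+0.2037+0.1622+0.0687>\frac12 .
\end{equation}
This yield corresponds to $m=1.88$ TeV. The discovery reach is thus 340 GeV above that of Ref.~\cite{CMMS}, and is as high as the exclusion reach quoted there. The exact test accounts for 300 GeV of the gain and the tag for 40 GeV.

For exclusion we use the plain count, with $CL_s=P_{S+B}(n\le n_{\rm obs})/P_B(n\le n_{\rm obs})$. Since $e^{-B}>1/2$, the median SM outcome is $n_{\rm obs}=0$, for which $CL_s=e^{-S}$. A 95\% C.L. exclusion then needs $S\ge\ln20\simeq3.00$, which holds up to $\sim1.92$ TeV.

\subsection{Prospect at the HE-LHC: plain vs.\ weighted counting}
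\label{sec:27}

At 27 TeV the background is $B=0.18$ and we take $c=6$. Plain counting has $\alpha=4.1\times10^{-8}$, and $S=5.50$ gives $\mathcal P=0.502$. Eq.~(\ref{eq:S}) gives $S=5.56$ at 2.94 TeV.

For weighted counting with $B_5=0.0036$ we find
\begin{equation}
\alpha\le(0.405+1.365+0.932+0.078)\times10^{-7}=2.78\times10^{-7}<\alpha_0 ,
\end{equation}
while $S=4.50$ gives
\begin{equation}
\mathcal P\ge0.0486+0.1735+0.1786+0.1046>\frac12 .
\end{equation}
This yield is reached at $m=3.01$ TeV, which is 550 GeV above the earlier projection. The tag contributes 70 GeV of this gain. The median SM outcome is again zero events, and the 95\% C.L. exclusion extends to $\sim3.14$ TeV.

Table~\ref{tab:reach} collects the results. The gain in exclusion is small, and it rests on reading $2\sigma$ as 95\% C.L., as Ref.~\cite{CMMS} does. A one-sided $2\sigma$ requirement would need $S\ge3.78$ and would reproduce the earlier exclusion limits to within 10 GeV.

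\begin{table}[!htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{HL-LHC} & \multicolumn{2}{c|}{HE-LHC}\\
 & Signal yield & Reach [TeV] & Signal yield & Reach [TeV]\\
\hline\hline
Discovery, Ref.~\cite{CMMS} & $\ge25$ & 1.54 & $\ge25$ & 2.46\\
Discovery, plain (A1) & 4.58 & 1.84 & 5.50 & 2.94\\
Discovery, weighted (A1--A3) & 3.74 & \textbf{1.88} & 4.50 & \textbf{3.01}\\
\hline
Exclusion, Ref.~\cite{CMMS} & $\ge4$ & 1.87 & $\ge4$ & 3.06\\
Exclusion, 95\% $CL_s$ (A1) & 3.00 & \textbf{1.92} & 3.00 & \textbf{3.14}\\
\hline
\end{tabular}
\caption{Signal yields at the discovery and exclusion thresholds, and the corresponding slepton masses. The new results refer to $m_\chi/m\simeq0.97$ at the HL-LHC and $0.91$ at the HE-LHC. Those of Ref.~\cite{CMMS} are maxima over $m_\chi$.}
\label{tab:reach}
\end{table}

\subsection{Comparison among different scenarios}
\label{sec:compare}

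We compare these results with two other scenarios, one with much larger backgrounds and one with an ideal analysis.

\begin{itemize}
\item \underline{\textit{Larger backgrounds}}: The backgrounds of Table~\ref{tab:input} come from a fast simulation of a finite list of processes, and the true values may be higher. Suppose we know only that $B$ and $B_5$ are at most ten times the values used above. We choose $c$ from Eq.~(\ref{eq:size}) at these upper limits, and evaluate Eq.~(\ref{eq:power}) with no background at all. The discovery reach then holds for every background in the allowed range, with no need for a model of its uncertainty.

Table~\ref{tab:ten} shows that weighted counting reaches 1.74 TeV and 2.73 TeV. These values still exceed those of Ref.~\cite{CMMS} by 200 GeV and 270 GeV. Plain counting, which needs neither A2 nor any limit on $B_5$, reaches 1.70 TeV and 2.66 TeV. The small gain in exclusion does not survive a tenfold background.

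\item \underline{\textit{Ideal analysis}}: Let $\mu=\sigma\mathcal L$ be the mean number of produced slepton and sneutrino pairs. With probability $e^{-\mu}$ none is produced, and the data then follow the SM distribution. Any set $A$ of outcomes of any analysis therefore obeys
\begin{equation}
P_{S+B}(A)\ge e^{-\mu}P_B(A).
\end{equation}
It follows that $CL_s\ge e^{-\mu}$, so a 95\% C.L. exclusion requires $\mu\ge\ln20$ whatever the selection or the detector. Our exclusion is reached at $\mu=1.49\ln20$ at the HL-LHC and $\mu=1.45\ln20$ at the HE-LHC. It is thus optimal to within a factor of 1.5 in cross-section. With the mass dependence of Eq.~(\ref{eq:S}), no search for these production modes at this luminosity can exclude masses beyond $\sim2.00$ TeV and $\sim3.28$ TeV.

Similarly, $S/\sqrt{S+B}\le\sqrt\mu$, so the discovery criterion of Ref.~\cite{CMMS} requires $\mu\ge25$. Under that criterion even a perfect detector and classifier would stop at about 1.6 TeV and 2.6 TeV. The reach in Table~\ref{tab:reach} could not have been obtained by improving the event selection alone.
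\end{itemize}

\begin{table}[!htb]
\centering
\begin{tabular}{|l|l|c|c|c|c|c|}
\hline
 & Counting & $c$ & $10^7\alpha\le$ & $S$ & $\mathcal P\ge$ & Reach [TeV]\\
\hline\hline
HL-LHC & plain & 10 & 1.12 & 9.7 & 0.503 & 1.70\\
$B\le1.0$, $B_5\le0.01$ & weighted & 10 & 2.48 & 7.9 & 0.511 & 1.74\\
\hline
HE-LHC & plain & 13 & 0.64 & 12.7 & 0.503 & 2.66\\
$B\le1.8$, $B_5\le0.036$ & weighted & 13 & 2.70 & 10.3 & 0.510 & 2.73\\
\hline
\end{tabular}
\caption{Discovery reach when the backgrounds are known only to lie below ten times their nominal values.}
\label{tab:ten}
\end{table}

\section{Conclusion}
\label{sec:conclusion}

With non-zero $\lambda_{121}$ or $\lambda_{122}$, heavy sleptons give a multilepton signal so clean that a handful of events is enough for a discovery. Many of these events have a fifth lepton. We have constructed a tag for them that rejects the on-shell SM sources considered in Ref.~\cite{CMMS}, and have shown under A1 and A2 that it keeps at least a quarter of the selected signal. With an exact Poisson test in which tagged events count twice, the signal yield needed for discovery falls from at least 25 events to 3.74 at the HL-LHC and 4.50 at the HE-LHC. The discovery reach rises from 1.54 to $\sim1.88$ TeV and from 2.46 to $\sim3.01$ TeV. The exclusion reach is $\sim1.92$ TeV and $\sim3.14$ TeV, about 80 GeV and 140 GeV below the best that any analysis could achieve.

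These projections inherit the simulated yields of Ref.~\cite{CMMS} and their uncertainties. For example, a 20\% smaller signal would lower the reach by about 40 GeV at the HL-LHC and 75 GeV at the HE-LHC. Most of the gain comes from the exact test and needs only the mass dependence A1. The further gain from the tag is conditional on A2 and A3, and a simulation that includes off-shell and non-prompt five-lepton sources is needed to confirm it. Our results apply along the two benchmark lines in the slepton--LSP mass plane. We have not derived full contours or treated the $\tau$-enriched couplings.

\vspace{0.5cm}
\noindent\textbf{Data availability statement:} No new data or simulated samples were produced for this work.

\end{document}
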